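\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\ero}{\mathbb{E}\rho}
\newcommand{\mco}{\max\rho}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Short proofs on the average cut-rank of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Oum proved that the average cut-rank of a graph is tied to its
maximum cut-rank, neighborhood diversity, minimum rank over a finite field, and
clique delta-cover number. We give a short, self-contained proof of their
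theorem by elementary linear algebra. The proof also yields better bounds: a
graph of maximum cut-rank $k$ has average cut-rank at least $k/2$ and at most
$2^k+2k$ twin classes. As an application, we show by counting that
$2^{\Omega(\alpha^2)}$ forbidden vertex-minors are needed to describe the
graphs of average cut-rank at most (or less than) $\alpha$. This replaces their
construction of $2^{\Omega(\alpha\log\alpha)}$ obstructions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a graph and let $A_G$ be its adjacency matrix over the binary field
$\F_2$. For $S\subseteq V(G)$, the \emph{cut-rank} $\rho_G(S)$ is the rank of
the submatrix of $A_G$ with row set $S$ and column set $V(G)\setminus S$. This
function underlies the rank-width of Oum and Seymour~\cite{OS2006}, and it is
invariant under local complementation~\cite{Oum2005}, which makes it a natural
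source of parameters for the study of vertex-minors. One of these, introduced
by Nguyen and Oum~\cite{NO2020}, is the \emph{average cut-rank}
\[
  \ero(G):=2^{-\abs{V(G)}}\sum_{S\subseteq V(G)}\rho_G(S).
\]
They compared it with the following four parameters.
\begin{itemize}
\item The \emph{maximum cut-rank} $\mco(G)$ is the largest value taken by
  $\rho_G$.
\item The \emph{neighborhood diversity} $\nd(G)$, due to
  Lampis~\cite{Lampis2012}, counts the twin classes of $G$. Here distinct
  vertices $u$, $v$ are \emph{twins} if they have the same neighbors outside
  $\{u,v\}$.
\item A symmetric $V(G)\times V(G)$ matrix \emph{fits} $G$ if its nonzero
  off-diagonal entries are exactly those indexed by adjacent pairs. The
  \emph{minimum rank} $\mr(\F,G)$ is the least rank of a matrix over the field
  $\F$ that fits $G$.
\item The \emph{clique delta-cover number} $\cd(G)$ is the least number of
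  complete graphs whose edge sets have symmetric difference $E(G)$.
\end{itemize}
Their main theorem says that, over a finite field, a bound on any one of the
five parameters gives a bound on the others.

\begin{restatable}[Nguyen and Oum~{\cite[Theorem 1.1]{NO2020}}]{theorem}{thmtied}
\label{thm:tied}
Every graph $G$ with $E(G)\neq\emptyset$ satisfies the following.
\begin{enumerate}[\rm (i)]
\item $\ero(G)<\mco(G)\le\mr(\F_2,G)\le\nd(G)<2^{2\mco(G)+2}\le 2^{8\ero(G)+2}$.
\item $\ero(G)<\cd(G)\le\frac32\mr(\F_2,G)\le\frac32\nd(G)\le\frac32 2^{\cd(G)}$.
\item $\nd(G)\le\abs{\F}^{\mr(\F,G)}\le\abs{\F}^{\nd(G)}$ whenever $\F$ is a
  finite field.
\end{enumerate}
\end{restatable}

The difficulty lies in the last two inequalities of (i). In~\cite{NO2020}, the
bound on $\nd(G)$ follows an argument of DeVos, Kwon, and Oum~\cite{DKO2020}:
pairs of non-twins are labeled by vertices that distinguish them, and the
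probabilistic deletion method produces a cut with many distinct rows. The bound
$\mco(G)\le4\ero(G)$, whose proof is credited there to Alex Scott, uses a
two-stage random restriction of a nonsingular submatrix and the monotonicity of
$\ero$. We replace each of the two arguments with a few lines of linear
algebra, and obtain stronger inequalities.

\begin{theorem}\label{thm:sharp}
If $G$ is a graph and $k=\mco(G)$, then
\[
  k\le 2\ero(G)\qquad\text{and}\qquad \nd(G)\le 2^k+2k.
\]
\end{theorem}

The first inequality is best possible, and the second is best possible up to
the term $2k$. The first is a special case of a theorem of Feige, Mirrokni, and
Vondr\'ak~\cite{FMV2011}, that the mean of a nonnegative symmetric submodular
function is at least half its maximum. We prove it directly, without
submodularity. For the second, we observe that the rows and columns of one
largest nonsingular submatrix of a cut already distinguish all non-twins among
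the remaining vertices. The idea of enlarging such a submatrix appears in
Karam~\cite[Section 4]{Karam2026}, where it bounds the rank of a matrix after a
change of its diagonal. The remaining inequalities of Theorem~\ref{thm:tied}
are routine. We include their proofs, so that the whole argument uses no result
beyond basic linear algebra.

The longest proof in~\cite{NO2020} is that of their Theorem 1.4, which gives a
lower bound of $2^{cn\log_2(n+1)}$ on the size of the set $\mathcal S$ below by
a recursive construction of forests. With Theorem~\ref{thm:sharp}, a short
count gives more.

\begin{restatable}{theorem}{thmcount}\label{thm:count}
There is an absolute constant $c>0$ with the following property. Let
$\alpha\ge0$, let $n=\lfloor\alpha\rfloor$, and let $\mathcal C$ be either
$\{G:\ero(G)\le\alpha\}$ or $\{G:\ero(G)<\alpha\}$. If $\mathcal S$ is a set of
graphs such that $\mathcal C$ consists exactly of the graphs with no
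vertex-minor isomorphic to a member of $\mathcal S$, then
$\abs{\mathcal S}\ge 2^{cn^2}$.
\end{restatable}

We do not revisit the other two theorems in the introduction of~\cite{NO2020},
on the order of obstructions and on average cut-rank at most $3/2$.

Section~\ref{sec:prelim} fixes notation. The two halves of
Theorem~\ref{thm:sharp} are proved in Sections~\ref{sec:average}
and~\ref{sec:tied}, and the latter section completes the proof of
Theorem~\ref{thm:tied}. Section~\ref{sec:forbidden}, which is not needed for
those two theorems, proves Theorem~\ref{thm:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and twins}
Graphs are finite and simple, and $\abs{G}$ stands for $\abs{V(G)}$. Suppose
that $u$, $v$, $w$ are distinct and that $v$ is a twin of both $u$ and $w$.
Then the pairs $vw$, $uw$, $uv$ are all edges or all non-edges, and it follows
that $u$ and $w$ are twins. So being equal or twins is an equivalence relation,
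and each of its classes, called a \emph{twin class}, is a clique or an
independent set.

\subsection{Matrices and cut-rank}
Matrices are over $\F_2$ unless another field is named. We write $M[X,Y]$ for
the submatrix of $M$ with row set $X$ and column set $Y$, and $e_i$ for the
unit vector with index $i$. A matrix of rank $r$ over a finite field $\F$ has
at most $\abs{\F}^r$ distinct rows, this being the size of its row space. For
disjoint $X,Y\subseteq V(G)$, the definitions give
\begin{equation}\label{eq:disjoint}
  \rank A_G[X,Y]\le\rho_G(X)\le\mco(G).
\end{equation}

\subsection{Vertex-minors}
\emph{Local complementation} at a vertex $w$ turns $G$ into the graph $G*w$ in
which the subgraph induced on the neighbors of $w$ is complemented. This
operation is its own inverse. Graphs related by a sequence of local
complementations are \emph{locally equivalent}, and the \emph{vertex-minors} of
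$G$ are the induced subgraphs of the graphs locally equivalent to $G$.

\section{Average cut-rank and maximum cut-rank}\label{sec:average}

The first half of Theorem~\ref{thm:sharp} comes from a triangle inequality for
the cut-rank function.

\begin{lemma}\label{lem:average}
Every graph $G$ satisfies $\mco(G)\le2\ero(G)$.
\end{lemma}
\begin{proof}
For $S\subseteq V(G)$, let $B_S$ be the adjacency matrix of the spanning
subgraph of $G$ formed by the edges with exactly one end in $S$. It consists of
the block $A_G[S,V(G)\setminus S]$, its transpose, and two zero diagonal
blocks, so $\rank B_S=2\rho_G(S)$. An edge crosses $T$ if and only if it
crosses exactly one of $S$ and $S\triangle T$. Thus $B_T=B_S+B_{S\triangle T}$,
and so
\[
  \rho_G(T)\le\rho_G(S)+\rho_G(S\triangle T).
\]
Fix $T$ and average over $S$. Since $S\mapsto S\triangle T$ permutes the
subsets of $V(G)$, we obtain $\rho_G(T)\le2\ero(G)$.
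\end{proof}

Equality holds for a graph with $m$ edges and maximum degree at most $1$. There
the cut-rank of $S$ is the number of edges crossing $S$, which has maximum $m$
and mean $m/2$.

\section{Graphs of bounded average cut-rank}\label{sec:tied}

We now prove the second half of Theorem~\ref{thm:sharp}, which is the main step
toward Theorem~\ref{thm:tied}.

\begin{lemma}\label{lem:twins}
If $G$ is a graph and $k=\mco(G)$, then $\nd(G)\le2^k+2k$.
\end{lemma}
\begin{proof}
Choose disjoint sets $X$, $Y$ of $k$ vertices each such that $A_G[X,Y]$ is
nonsingular, and let $W=X\cup Y$.

We claim that distinct vertices $u,v\notin W$ with the same neighbors in $W$
are twins. If not, some $w\notin W\cup\{u,v\}$ is adjacent to exactly one of
them. In $A_G[X\cup\{u,v\},Y\cup\{w\}]$, the sum of rows $u$ and $v$ is $0$ on
$Y$ and $1$ at $w$. It is therefore not in the span of the $k$ rows indexed by
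$X$, whose restrictions to $Y$ are linearly independent. So this matrix has
rank $k+1$, contrary to~\eqref{eq:disjoint}.

By~\eqref{eq:disjoint} again, $A_G[V(G)\setminus W,W]$ has at most $2^k$
distinct rows. Hence $V(G)\setminus W$ meets at most $2^k$ twin classes, while
$W$ meets at most $2k$.
\end{proof}

To see that the term $2^k$ is needed, let $k\ge3$ and join distinct
$x,y\in\F_2^k$ when $x\tr y=1$. The matrix $(x\tr y)_{x,y}$ has rank $k$, so
this graph has maximum cut-rank at most $k$. It has $2^k$ twin classes, because
for $x\ne y$ there are $2^{k-1}>2$ vectors $z$ with $x\tr z\neq y\tr z$.

For the clique delta-cover number we use symmetric Gaussian elimination, as
in~\cite{NO2020}; see also \cite[Chapter 8]{GR2001}. Buchanan, Purcell, and
Rombach~\cite{BPR2022} show that in fact $\cd(G)\le\mr(\F_2,G)+1$, but we do
not need this.

\begin{lemma}\label{lem:elimination}
A symmetric matrix $M$ of rank $r$ over $\F_2$ is a sum of at most $3r/2$
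matrices of the form $xx\tr$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If $M_{ii}=1$ for some
$i$, let $I=\{i\}$, $x=Me_i$, and $N=xx\tr$. Otherwise choose $i\neq j$ with
$M_{ij}=1$, and let $I=\{i,j\}$, $x=Me_i$, $y=Me_j$, and
\[
  N=xy\tr+yx\tr=xx\tr+yy\tr+(x+y)(x+y)\tr.
\]
In either case $N$ is a sum of at most $3\abs{I}/2$ matrices of the required
form. The kernel of $M-N$ contains $\ker M$ and the vectors $e_\ell$ for
$\ell\in I$. These vectors are independent modulo $\ker M$, because $M[I,I]$ is
nonsingular. So $\rank(M-N)\le r-\abs{I}$, and we apply the induction
hypothesis to $M-N$.
\end{proof}

These lemmas give the main theorem, which we restate.

\thmtied*
\begin{proof}
We begin with (iii). If a matrix fits $G$, then two vertices with equal rows
are twins. Hence $\nd(G)\le\abs{\F}^{\mr(\F,G)}$. Next, regard $A_G$ as a
$0$-$1$ matrix over $\F$ and put $1$ on the diagonal at every vertex that has
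an adjacent twin. The new matrix fits $G$, and twins have equal rows in it.
Hence $\mr(\F,G)\le\nd(G)$, and (iii) follows.

Let $k=\mco(G)$ and $r=\mr(\F_2,G)$. As $G$ has an edge,
$\rho_G(\emptyset)=0<k$, and so $\ero(G)<k$. A matrix over $\F_2$ that fits $G$
agrees with $A_G$ off the diagonal, and so $k\le r$. By
Lemmas~\ref{lem:twins} and~\ref{lem:average},
\[
  \ero(G)<k\le r\le\nd(G)\le2^k+2k\le 2^{k+1}<2^{2k+2}\le2^{4\ero(G)+2},
\]
which implies (i).

In the definition of $\cd(G)$, vertices outside $V(G)$ may be discarded. If $x$
is the characteristic vector of $K\subseteq V(G)$, then off the diagonal
$xx\tr$ records the edges of the complete graph on $K$. Thus $\cd(G)$ is the
least $t$ for which a sum of $t$ matrices $xx\tr$ over $\F_2$ fits $G$. Such a
sum has rank at most $t$, so $r\le\cd(G)$, and Lemma~\ref{lem:elimination}
gives $\cd(G)\le\frac32r$. Therefore
\[
  \ero(G)<r\le\cd(G)\le\tfrac32r\le\tfrac32\nd(G)\le\tfrac32 2^{r}
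  \le\tfrac32 2^{\cd(G)},
\]
which implies (ii).
\end{proof}

\section{The number of forbidden vertex-minors}\label{sec:forbidden}

A random graph on $4n+4$ vertices has average cut-rank at least $n+1$ with
probability at least $1/4$, yet it is very unlikely to contain any one given
obstruction. We make this precise using a bound of Bahramgiri and
Beigi~\cite{BB2007} on the size of a local equivalence class. Ascoli,
Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP2026} apply that
bound to random graphs in the same way to estimate vertex-minor Ramsey numbers.
For completeness we include a proof, based on the linear description of local
complementation due to Bouchet~\cite{Bouchet1988} and Traldi~\cite{Traldi2015}.

\begin{lemma}[Bahramgiri and Beigi~\cite{BB2007}]\label{lem:orbit}
At most $3^{\abs{G}}$ graphs are locally equivalent to a graph $G$.
\end{lemma}
\begin{proof}
Let $V=V(G)$. For a graph $H$ on $V$ and $v\in V$, let
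$L_H(v)\subseteq\F_2^V$ be the span of $e_v$ and $a_v:=A_He_v$. These subspaces
determine $H$, since $u\ne v$ is adjacent to $v$ exactly when some vector of
$L_H(v)$ is nonzero at $u$.

For $w\in V$, the linear involution $x\mapsto x+x_wa_w$ maps $L_H(v)$ onto
$L_{H*w}(v)$ for every $v$. Indeed, it fixes $a_w=A_{H*w}e_w$ and sends $e_w$
to $e_w+a_w$. For $v\neq w$, it fixes $e_v$ and sends $a_v$ to
$a_v+(A_H)_{vw}a_w$, which agrees with $A_{H*w}e_v$ except possibly at $v$.

Composing such maps, we find for each $H$ locally equivalent to $G$ an
invertible linear map $U$ with $U(L_H(v))=L_G(v)$ for all $v$. The map $U$
determines $H$. It is in turn determined by the vectors
$Ue_v\in L_G(v)\setminus\{0\}$, and each of them has at most three possible
values.
\end{proof}

\thmcount*
\begin{proof}
Each $H\in\mathcal S$ is a vertex-minor of itself and so lies outside
$\mathcal C$. Since a cut-rank of $H$ is at most $\abs{H}/2$, we have
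$\abs{H}\ge2\ero(H)\ge2n$.

Let $X$, $Y$ be disjoint sets of size $2n+2$, let $N=4n+4$, and let $G$ be a
uniformly random graph on $X\cup Y$. The matrix $A_G[X,Y]$ is nonsingular with
probability
\[
  \prod_{i=1}^{2n+2}(1-2^{-i})\ge\frac12\Bigl(1-\sum_{i\ge2}2^{-i}\Bigr)
  =\frac14.
\]
When it is, Lemma~\ref{lem:average} gives $\ero(G)\ge n+1>\alpha$, and so $G$
has a vertex-minor isomorphic to a member of $\mathcal S$ with at most $N$
vertices.

Fix $H\in\mathcal S$ with $h\le N$ vertices. At most
$N^h2^{\binom N2-\binom h2}$ graphs on $X\cup Y$ have an induced subgraph
isomorphic to $H$. By Lemma~\ref{lem:orbit}, the probability that $G$ has a
vertex-minor isomorphic to $H$ is at most
$3^NN^h2^{-\binom h2}\le(3N)^N2^{-n(2n-1)}$. The union bound now yields
\begin{equation}\label{eq:count}
  \abs{\mathcal S}\ge\frac{2^{n(2n-1)}}{4(12n+12)^{4n+4}}.
\end{equation}
In particular $\mathcal S\neq\emptyset$, which settles the case $n=0$. The
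right side of~\eqref{eq:count} is $2^{2n^2-O(n\log n)}$, so there is an
absolute constant $n_0\ge1$ such that $\abs{\mathcal S}\ge2^{n^2}$ whenever
$n\ge n_0$. The theorem will follow with $c=1/n_0^2$ once we show that
$\abs{\mathcal S}\ge2$ for all $n\ge1$.

Suppose that $n\ge1$ and $\mathcal S=\{H\}$. A large matching lies outside
$\mathcal C$, and local complementation does not change a graph of maximum
degree at most $1$. So $H$ has maximum degree at most $1$. If $H$ has $m$
edges, then $m/2=\ero(H)\ge1$, and so $m\ge2$. Let $P$ be the path on $2m$
vertices. The matrix between its odd and even vertices is triangular with ones
on the diagonal, so $\ero(P)\ge m/2=\ero(H)$ by Lemma~\ref{lem:average}. Hence
$P\notin\mathcal C$, and $H$ is isomorphic to a vertex-minor of $P$. As
$\abs{H}\ge\abs{P}$, the path $P$ is locally equivalent to a graph of maximum
degree at most $1$, and therefore has maximum degree at most $1$ itself. This
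contradicts $m\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFFMP2026}
R.~Ascoli, B.~Frederickson, S.~Frederickson, C.~McFarland, and L.~Post,
\emph{Almost all graphs are vertex-minor universal}, arXiv:2602.09049, 2026.

\bibitem{BB2007}
M.~Bahramgiri and S.~Beigi,
\emph{Enumerating the classes of local equivalency in graphs},
arXiv:math/0702267, 2007.

\bibitem{Bouchet1988}
A.~Bouchet, \emph{Graphic presentations of isotropic systems},
J. Combin. Theory Ser. B \textbf{45} (1988), 58--76.

\bibitem{BPR2022}
C.~Buchanan, C.~Purcell, and P.~Rombach,
\emph{Subgraph complementation and minimum rank},
Electron. J. Combin. \textbf{29} (2022); arXiv:2101.06180.

\bibitem{DKO2020}
M.~DeVos, O.~Kwon, and S.~Oum,
\emph{Branch-depth: Generalizing tree-depth of graphs},
European J. Combin. \textbf{90} (2020); arXiv:1903.11988.

\bibitem{FMV2011}
U.~Feige, V.~S. Mirrokni, and J.~Vondr\'ak,
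\emph{Maximizing non-monotone submodular functions},
SIAM J. Comput. \textbf{40} (2011), 1133--1153.

\bibitem{GR2001}
C.~Godsil and G.~Royle, \emph{Algebraic graph theory},
Graduate Texts in Mathematics, vol.~207, Springer, 2001.

\bibitem{Karam2026}
T.~Karam, \emph{High-rank subtensors of high-rank tensors},
Adv. Comb. (2026), Paper No.~10; arXiv:2207.08030.

\bibitem{Lampis2012}
M.~Lampis, \emph{Algorithmic meta-theorems for restrictions of treewidth},
Algorithmica \textbf{64} (2012), 19--37.

\bibitem{NO2020}
H.-T. Nguyen and S.~Oum, \emph{The average cut-rank of graphs},
European J. Combin. \textbf{90} (2020), 103183; arXiv:1906.02895.

\bibitem{Oum2005}
S.~Oum, \emph{Rank-width and vertex-minors},
J. Combin. Theory Ser. B \textbf{95} (2005), 79--100.

\bibitem{OS2006}
S.~Oum and P.~Seymour, \emph{Approximating clique-width and branch-width},
J. Combin. Theory Ser. B \textbf{96} (2006), 514--528.

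\bibitem{Traldi2015}
L.~Traldi, \emph{Binary matroids and local complementation},
European J. Combin. \textbf{45} (2015), 21--40; arXiv:1301.4946.

\end{thebibliography}

\end{document}
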